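\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lett}{\leq_{\rm tt}}
\newcommand{\nlett}{\not\leq_{\rm tt}}
\newcommand{\RU}{R_{K_U}}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\Ptt}{\mathrm{P}_{\rm tt}}

\begin{document}

\title{Random strings and Lipschitz smoothings of truth tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random strings, truth-table degrees, prefix-free complexity}

\begin{abstract}
Cai, Downey, Epstein, Lempp and Miller proved that a set is computable if it
is truth-table reducible to the random strings of every universal prefix-free
machine. This settled a conjecture of Allender, Friedman and Gasarch. We give
a short proof of their theorem. It replaces each truth table by a real-valued
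Lipschitz function, builds two machines instead of three, and plays no games.
The same argument yields the known PSPACE and EXPSPACE upper bounds for
efficient reductions to random strings.
\end{abstract}

\maketitle

\section{Introduction}

The set of strings that cannot be compressed is a useful oracle even for
machines that run in polynomial time. Write $\RU$ for this set when
descriptions are decoded by the universal prefix-free machine~$U$. For
every~$U$, we have $\mathrm{BPP}\subseteq\Ptt^{\RU}$ \cite{BFKL} and
$\mathrm{NEXP}\subseteq\mathrm{NP}^{\RU}$ \cite{ABK}. In the other direction,
there are limits on what all of these oracles can do in common.

\begin{thm}[Allender, Friedman and Gasarch \cite{AFG}]\label{afg}
Let $X$ be computable.
\begin{itemize}
\item If $X\in\Ptt^{\RU}$ for all $U$, then $X\in\mathrm{PSPACE}$.
\item If $X\in\mathrm{NP}^{\RU}$ for all $U$, then $X\in\mathrm{EXPSPACE}$.
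\end{itemize}
\end{thm}

It was conjectured in \cite{AFG} that the computability of $X$ need not be
assumed. On a given input, an NP machine can reach only a finite part of its
oracle, known in advance, so both kinds of reduction are truth-table
reductions. The conjecture therefore follows from the main theorem
of~\cite{CDELM}.

\begin{thm}[Cai, Downey, Epstein, Lempp and Miller
{\cite[Theorem 4.1]{CDELM}}]\label{main}
If $X$ is not computable, then $X\nlett\RU$ for some universal prefix-free
machine~$U$.
\end{thm}

The proof in \cite{CDELM}, which is the only one we know of, builds three
machines and plays games on the truth tables of each reduction. It compares
these games along a stack of decreasing budgets, uses an ultrafilter of
winning sets to treat several bits at once, and has a ``knight and bishop''
strategy for recovering when the opponent overspends.

We prove Theorem~\ref{main} in Section~\ref{sec-main} without any of these
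devices. Their place is taken by Lemma~\ref{smooth}, an elementary way of
smoothing a Boolean function. The construction then looks at one bit at a time
and follows a greedy rule: compress a string if this pushes two smoothed
values apart by as much as the string costs. In Section~\ref{sec-space} we
read off Theorem~\ref{afg}, without its computability hypothesis, from the
same proof.

\subsection{Definitions and background}

A \emph{prefix-free machine} is a partial computable map on binary strings
whose domain is an antichain under the prefix order. Such a machine $U$ is
\emph{universal} if for each prefix-free machine $M$ there is a string $\rho$
with $U(\rho\tau)=M(\tau)$ for all~$\tau$. Put
\[
K_U(\sigma)=\min\{|\tau| : U(\tau)=\sigma\},\qquad
\RU=\{\sigma : K_U(\sigma)\geq|\sigma|\}.
\]
The \emph{weight} of a string is $w(\sigma)=2^{-|\sigma|}$, and the weight of
a set of strings is $w(S)=\sum_{\sigma\in S}w(\sigma)$. We abbreviate
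$S\cup\{\sigma\}$ by $S+\sigma$.

A \emph{truth table} consists of a finite set $Q$ of strings, its
\emph{queries}, and a function $f\colon\mathcal P(Q)\to\{0,1\}$. Any function
$h$ on $\mathcal P(Q)$ is extended to all sets of strings by $h(S)=h(S\cap
Q)$. A \emph{tt-reduction} $\Psi$ is a computable sequence of truth tables
$(Q_n,f_n)$, and $\Psi^A(n)=f_n(A)$. We write $X\lett A$ if $X=\Psi^A$ for
some such~$\Psi$. This relation is unaffected if $A$ is complemented or
changed on a finite set.

The proof uses two textbook facts, both found in \cite{DH}. By the Limit
Lemma, a set $X$ computable from a c.e.\ set is the pointwise limit of a
computable sequence of sets~$X_s$. By the KC Theorem, if
$\{\langle l_i,\sigma_i\rangle\}_i$ is a c.e.\ set with $\sum_i2^{-l_i}\leq1$,
then there is a prefix-free machine $M$ with domain $\{\tau_i\}_i$ such that
$|\tau_i|=l_i$ and $M(\tau_i)=\sigma_i$.

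Theorem~\ref{main} has no analogue for plain complexity, where Kummer
\cite{Kummer} showed that the random strings are always tt-complete. Its
ancestor is the following result.

\begin{thm}[Muchnik \cite{MP}]
For some universal prefix-free machine $U$, the halting set is not
tt-reducible to $\RU$.
\end{thm}

Muchnik's game method underlies both \cite{AFG} and \cite{CDELM}, and related
games appear in \cite{ABFL} and \cite{Mil}. From this line of work we take the
idea of copying a fixed universal machine while compressing additional
strings. From \cite{CDELM} we also keep the overall plan: try to make
reductions from several oracles disagree, compute $X$ if this never succeeds,
charge losses to the copied machine, and shrink the allowance of a requirement
when a stronger one moves on. The proof of Lemma~\ref{smooth} is an iteration
of the one-point Lipschitz extension of McShane \cite{McShane} and Whitney
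\cite{Whitney}. What we add is to let the truth table choose between the
largest and the smallest extension, and to use the distance between two such
extensions as a potential function.

\section{Only computable sets are tt-below all sets of random strings}
\label{sec-main}

Fix a universal prefix-free machine $V$, and let
\[
B=\{\sigma : K_V(\sigma)+1<|\sigma|\}.
\]
This is an infinite c.e.\ set, and $w(B)\leq\sum_\sigma2^{-K_V(\sigma)}\leq1$.
Call a set \emph{admissible} if it is c.e., contains $B$, and has finite
weight. We will prove the following.

\begin{thm}\label{sets}
If $X$ is not computable, then $X\nlett A$ for some admissible set~$A$.
\end{thm}

Theorem~\ref{main} is an immediate consequence, because of the next lemma.

\begin{lem}\label{machine}
For each admissible $A$, there is a universal prefix-free machine $U$ such
that the complement of $\RU$ differs only finitely from~$A$.
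\end{lem}

\begin{proof}
Delete finitely many strings from $A$ to get a c.e.\ set $A'$ with
$w(A')\leq1/4$. Apply the KC Theorem to
$\{\langle|\sigma|-2,\sigma\rangle:\sigma\in A'\}$ to obtain a machine~$M$.
Let $U(0\tau)=V(\tau)$ and $U(1\tau)=M(\tau)$. Then $U$ is prefix-free and
universal. The complement of $\RU$ is $B\cup A'$, which lies between $A'$
and~$A$.
\end{proof}

Now fix a noncomputable $X$. If $X\nlett B$, we may take $A=B$. So we assume
that $X\lett B$, and fix a computable approximation $X=\lim_sX_s$. List
effectively all pairs $(\Psi_{e,0},\Psi_{e,1})$ of partial computable
sequences of truth tables. We will build admissible sets $A_0$ and $A_1$ that
meet every requirement
\[
\R_e:\quad\neg\bigl(\Psi_{e,0}^{A_0}=\Psi_{e,1}^{A_1}=X\bigr).
\]
One of the two sets is then as required in Theorem~\ref{sets}.

By adding dummy queries and delaying computations, we arrange that the tables
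$\Psi_{e,0}(n)$ and $\Psi_{e,1}(n)$ appear together, if at all, and have the
same queries. We also arrange that tables which have appeared by stage $s$
query only strings of length at most~$s$.

\subsection{A single requirement}

A string of tiny weight can flip the output of a truth table. We therefore
measure progress by a function that such a string can change only slightly.

\begin{lem}\label{smooth}
From a truth table $(Q,f)$ and a rational $\eps>0$, we can compute a
rational-valued function $g\colon\mathcal P(Q)\to[0,\eps]$ such that for
every~$S$:
\begin{enumerate}
\item[(a)] $|g(S+\sigma)-g(S)|\leq w(\sigma)$ for all $\sigma$;
\item[(b)] if $f(S)=1$ and $g(S)<\eps$, then $g(S+\sigma)=g(S)-w(\sigma)$ for
  some $\sigma$;
\item[(c)] if $f(S)=0$ and $g(S)>0$, then $g(S+\sigma)=g(S)+w(\sigma)$ for
  some $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $g$ on the sets $S\subseteq Q$, larger sets first, by
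\begin{equation}\label{rec}
g(S)=
\begin{cases}
\min\bigl(\{\eps\}\cup\{g(S+\sigma)+w(\sigma):\sigma\in Q\setminus S\}\bigr)
  &\text{if } f(S)=1,\\
\max\bigl(\{0\}\cup\{g(S+\sigma)-w(\sigma):\sigma\in Q\setminus S\}\bigr)
  &\text{if } f(S)=0.
\end{cases}
\end{equation}
Then (b) and (c) hold by definition. Assume inductively that (a) and the bound
$0\leq g\leq\eps$ hold at all proper supersets of $S$ in~$Q$. For
$\sigma\in Q\setminus S$, let $I_\sigma$ be the closed interval with center
$g(S+\sigma)$ and radius $w(\sigma)$. Each $I_\sigma$ meets $[0,\eps]$, which
contains its center. Also, $I_\sigma$ meets $I_\tau$, since comparing both
centers with $g(S+\sigma+\tau)$ shows that they are at most
$w(\sigma)+w(\tau)$ apart. So among $[0,\eps]$ and the $I_\sigma$, no left
endpoint exceeds any right endpoint. By \eqref{rec}, $g(S)$ is the least right
endpoint or the greatest left endpoint, so it lies in all of these intervals.
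This gives (a) and the bound at~$S$.
\end{proof}

We call $g$ the \emph{$\eps$-smoothing} of $f$.

During the construction, $\R_e$ has a \emph{scale} $\eps_e>0$, and it may have
a \emph{witness}~$n$. It takes its witnesses in order from the list
\[
0,\quad 0,1,\quad 0,1,2,\quad\dots,
\]
in which each number occurs infinitely often. While its witness is $n$, let
$Q_e$ be the query set of the tables $\Psi_{e,0}(n)$ and $\Psi_{e,1}(n)$, and
let $g_{e,0}$ and $g_{e,1}$ be their $\eps_e$-smoothings. The \emph{gap} of
$\R_e$ is
\[
d_e=|g_{e,0}(A_0)-g_{e,1}(A_1)|\in[0,\eps_e].
\]
These quantities always refer to the current witness, scale and sets. Until
$\R_e$ has a witness, we let $Q_e=\emptyset$ and $d_e=0$.

The idea is as follows. Suppose that both tables output $X(n)$. By (b) and
(c), either both smoothed values equal $\eps_eX(n)$, or we can widen the gap
by enumerating a single string. Widening is affordable, because the gap is
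bounded and it grows by exactly the weight we spend, while by (a) the strings
of $B$ can undo only a bounded amount of this growth. If instead both values
equal $\eps_eX(n)$, we go on to the next witness. This cannot continue
forever, since smoothed values can be estimated from a fixed finite part of
$A_0$, and we would then compute~$X$.

\subsection{Construction}

Let $b_1,b_2,\dots$ be a computable enumeration of $B$ without repetitions.

\medskip
\emph{Stage $0$.} Set $A_0=A_1=\emptyset$ and $\eps_i=2^{-i-1}$ for all~$i$.
No requirement has a witness.

\medskip
\emph{Stage $s=\langle e,t\rangle+1$.} This is an \emph{$e$-stage}. It has
three steps.

\smallskip
\emph{Step 1: Copying.} Put $b_s$ into both $A_0$ and $A_1$.

\smallskip
\emph{Step 2: Widening.} If there are $j\leq1$ and $\sigma\in Q_e$ such that
putting $\sigma$ into $A_j$ would increase $d_e$ by $w(\sigma)$, do so for the
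least such pair.

\smallskip
\emph{Step 3: Advancing.} Suppose that $\R_e$ has no witness, or has a witness
$n$ with
\begin{equation}\label{agree}
g_{e,0}(A_0)=g_{e,1}(A_1)=\eps_eX_s(n).
\end{equation}
If the tables for the next entry of its list have appeared, then $\R_e$
\emph{advances}: that entry becomes its witness, and we set
$\eps_i=2^{-i-s-1}$ for all $i>e$.

\subsection{Verification}

Every step is effective, so $A_0$ and $A_1$ are c.e.\ supersets of~$B$.
Throughout the construction,
\begin{equation}\label{small}
\sum_{i>e}\eps_i\leq\frac{w(\sigma)}2\qquad\text{for all $e$ and all }
\sigma\in Q_e.
\end{equation}
Indeed, if $\R_e$ last advanced at stage $s$, then $w(\sigma)\geq2^{-s}$. The
sum was made at most $2^{-s-1}$ at that stage, and scales never increase.

\begin{lem}\label{weight}
The sets $A_0$ and $A_1$ have finite weight, and hence are admissible.
\end{lem}

\begin{proof}
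We follow the total gap $D=\sum_id_i$. It starts at $0$ and never exceeds
$\sum_i2^{-i-1}=1$.

In Step 1, $D$ is unchanged unless $b_s\in Q_k$ for some~$k$. Take the least
such~$k$. The gaps before $d_k$ do not change, $d_k$ changes by at most
$2w(b_s)$ by Lemma~\ref{smooth}(a), and the later gaps together change by at
most $w(b_s)/2$ by \eqref{small}. So over the whole construction, Step~1
lowers $D$ by at most $3w(B)\leq3$.

Suppose that Step 2 enumerates $\sigma$ at an $e$-stage. Then $d_e$ rises by
$w(\sigma)$, so $w(\sigma)\leq\eps_e$. By \eqref{small}, this means that
$\sigma\notin Q_i$ for $i<e$, and so the earlier gaps do not change. By
\eqref{small} again, the later gaps together change by at most $w(\sigma)/2$.
Thus $D$ rises by at least $w(\sigma)/2$.

Suppose that $\R_e$ advances in Step 3. The earlier gaps do not change, and
$d_e$ cannot fall because it was~$0$. For $i>e$, the gap $d_i$ falls by at
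most the discarded scale $2^{-i-r-1}$, where $r$ is the stage at which that
scale was set. Each pair $(i,r)$ arises in this way at most once. So over the
whole construction, Step~3 lowers $D$ by at most $\sum_{i,r\geq0}2^{-i-r-1}=2$.

If $W$ is the total weight enumerated by Step 2 up to any given stage, it
follows that $W/2-3-2\leq1$. Hence $W\leq12$, and $w(A_j)\leq13$ for $j=0,1$.
\end{proof}

\begin{lem}\label{finite}
Each requirement advances only finitely often.
\end{lem}

\begin{proof}
Otherwise, let $e$ be least such that $\R_e$ advances infinitely often. Then
$\eps_e$ reaches a final value $\eps$, and all the tables of $\Psi_{e,0}$ are
defined. Let $h_n$ be the $\eps$-smoothing of the table $\Psi_{e,0}(n)$. Each
$n$ is given up as a witness at arbitrarily late stages, and \eqref{agree}
holds at each of them. Since $h_n$ depends on only finitely many strings and
$X_s(n)$ converges, the final set $A_0$ satisfies $h_n(A_0)=\eps X(n)$.

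By Lemma~\ref{weight}, there is a finite $F\subseteq A_0$ with
$w(A_0\setminus F)<\eps/2$. Adding to $F$, one at a time, the queries that lie
in $A_0\setminus F$, we see from Lemma~\ref{smooth}(a) that
$|h_n(F)-\eps X(n)|<\eps/2$. So for all $n$,
\begin{equation}\label{decide}
n\in X\iff h_n(F)>\eps/2.
\end{equation}
Neither $F$ nor $\eps$ depends on $n$. Thus $X$ is computable, contrary to
assumption.
\end{proof}

\begin{lem}\label{met}
If $\R_e$ advances only finitely often, then it is met.
\end{lem}

\begin{proof}
Suppose that $\Psi_{e,0}^{A_0}=\Psi_{e,1}^{A_1}=X$. Then all the tables of
both reductions appear, so $\R_e$ acquires a witness, and it has a final
witness~$n$. Take an $e$-stage $s$ so late that $\R_e$ has already made its
last advance, $A_0$ and $A_1$ have already settled on $Q_e$, the tables for
the next entry have appeared, and $X_s(n)=X(n)$. At this stage both tables
output $X(n)$, and neither Step~2 nor Step~3 does anything. In particular,
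\eqref{agree} fails.

If $X(n)=1$, choose $j$ to minimize $g_{e,j}(A_j)$. This value is less than
$\eps_e$, so by Lemma~\ref{smooth}(b) we can lower it by $w(\sigma)$ by
putting some $\sigma\in Q_e$ into~$A_j$. If $X(n)=0$, choose $j$ to maximize
$g_{e,j}(A_j)$. This value is positive, so by Lemma~\ref{smooth}(c) we can
raise it by $w(\sigma)$ in the same way. In either case $d_e$ would increase
by $w(\sigma)$. So Step~2 acts at stage $s$, a contradiction.
\end{proof}

The three lemmas show that $A_0$ and $A_1$ are admissible and meet every
requirement. Theorems~\ref{sets} and~\ref{main} are now proved. \qed

\begin{rem}
The proof does not say which of the two sets works. The authors of
\cite{CDELM} left open whether the corresponding nonuniformity in their proof
is necessary. It is, in the following sense. Suppose that we effectively
assign a universal prefix-free machine $U_e$ to each c.e.\ index~$e$. By the
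Recursion Theorem, there is an $e$ such that $W_e$ is the complement of
$R_{K_{U_e}}$. Sets of random strings are never computable, so $W_e$ is a
noncomputable set with $W_e\lett R_{K_{U_e}}$.
\end{rem}

\section{The space bounds follow from the same construction}\label{sec-space}

Noncomputability of $X$ was used only to contradict \eqref{decide}. If we
instead read \eqref{decide} as an algorithm for $X$, we obtain the combined
result of Theorems~\ref{afg} and~\ref{main} directly. Here inputs are
identified with binary strings.

\begin{thm}[\cite{AFG,CDELM}]
With $U$ ranging over the universal prefix-free machines,
\[
\bigcap_U\Ptt^{\RU}\subseteq\mathrm{PSPACE}\qquad\text{and}\qquad
\bigcap_U\mathrm{NP}^{\RU}\subseteq\mathrm{EXPSPACE}.
\]
\end{thm}

\begin{proof}
Let $X$ belong to one of the two intersections. Reducibility of either kind is
unaffected by complementing the oracle or changing it finitely. So by
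Lemma~\ref{machine}, $X$ has a reduction of the given kind to every admissible
set, and in particular to~$B$. Run the construction for $X$, listing only the
pairs of polynomially clocked reductions of this kind. By Lemma~\ref{weight},
$A_0$ and $A_1$ are admissible, so some requirement is not met. By
Lemma~\ref{met}, it advances infinitely often. The proof of
Lemma~\ref{finite} now gives \eqref{decide} for one of the listed reductions,
with a fixed finite set $F$ and a fixed power $\eps$ of~$1/2$.

Compute $h_n(F)$ by evaluating \eqref{rec} depth first. The recursion has
depth at most $|Q|$. All smoothed values are multiples of $2^{-l}$ in $[0,1]$,
where $l$ is the maximum of $\log_2(1/\eps)$ and the lengths of the queries.
So we need space polynomial in $|Q|$ and $l$, plus the space to evaluate the
table. For a $\Ptt$ reduction, all of these are polynomial in the input
length. For an NP reduction, $Q$ consists of all strings up to some polynomial
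length, and the table is evaluated by trying every computation path, so
exponential space suffices.
\end{proof}

\end{document}
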